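\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs of Ab\'{e}rt's theorems on separating actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-paragraph proof of Ab\'{e}rt's theorem that a group with a
separating action has no law. It makes no use of infinite orbits, and each
step applies the definition of separation at most once.

We also obtain his theorem on generic free subgroups of locally compact groups
from a pigeonhole principle for cosets, applied along a single trajectory.
\end{abstract}

\section{Introduction}

Let a group $G$ act on the right on a nonempty set $X$, and write $G_{Y}$ for
the pointwise stabilizer of $Y\subseteq X$. The group \emph{separates} $X$ if,
whenever $Y$ is finite and $y\notin Y$, some element of $G_{Y}$ moves $y$. A
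\emph{law} of $G$ is a nontrivial word $w$ in a free group $F_{k}$ such that
$w(g)=1$ for all $g\in G^{k}$. We reprove the main results of Ab\'{e}rt
\cite{abert}, starting with the following.

\begin{theorem}
\label{nolaw}A group that separates a set has no law.
\end{theorem}

We keep Ab\'{e}rt's plan, which is to follow a point through the letters of a
word and to correct one generator whenever the point returns to an earlier
position. His correction rests on two preliminary arguments. One shows that
stabilizers of finite sets have infinite orbits. The other is a case analysis
showing that the repeated point lies outside a set of positions determined by
the word. The treatment by Kim and Koberda \cite{kimkob} also goes through
infinite orbits. Nekrashevych \cite{nekr} proves a similar theorem for
micro-supported actions, and Marimon and Pinsker \cite{marpin} have recently
extended Theorem \ref{nolaw} to words with constants that remain nontrivial
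when the constants are deleted.

Our simplification is to fix \emph{all} the earlier positions except the
repeated one. A permutation that moves exactly one point of a set must move it
out of the set. So there is no need to search an orbit for a new position: any
element provided by the definition of separation will do. In particular, to
exclude laws of length $n$ we need separation only for sets with $|Y|<n$, a
condition that also holds in finite groups such as $\mathrm{Sym}(n+1)$.

Now let $G$ be a locally compact Hausdorff group. A subset is \emph{null} if it
meets every compact set in a set of Haar measure zero. In a $\sigma$-compact
group this just means that it has measure zero. `Almost all' refers to null
sets. If $G$ is transitive and the stabilizers $G_{x}$ are closed, we regard
$X$ as a coset space of $G$, with its quotient topology and a quasi-invariant
Radon measure $\lambda$. A subgroup acts \emph{almost freely} if it acts freely
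on an invariant subset of $X$ whose complement has $\lambda$-measure zero.

\begin{theorem}
\label{compact}Suppose that a compact group $G$ separates $X$ and has closed
point stabilizers. Then almost all $g\in G^{k}$ generate a free group of rank
$k$. If $G$ is transitive, then for almost all $g$ this free group acts almost
freely.
\end{theorem}

As in \cite{abert}, this is a special case of a theorem on locally compact
groups. An action is \emph{strongly topological} if the point stabilizers are
closed and $G_{Y\cup\{y\}}$ is null in the group $G_{Y}$ for every finite
$Y\subseteq X$ and every $y\notin Y$. Such an action is separating, since a
null subgroup is proper.

\begin{theorem}
\label{free}Let $G$ be a locally compact group with a strongly topological
action on $X$, and let $x\in X$. Then almost all $g\in G^{k}$ satisfy
\begin{equation*}
x^{w(g)}\neq x\quad\text{for all }1\neq w\in F_{k},
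\end{equation*}
and so generate a free group of rank $k$. If $G$ is transitive and $\lambda$ is
$\sigma$-finite, then for almost all $g$ this free group acts almost freely.
\end{theorem}

The measure $\lambda$ is $\sigma$-finite whenever $G$ is $\sigma$-compact. This
condition is not stated in \cite{abert}, but it is implicit in the use of
Fubini's theorem there. An example at the end shows that the last assertion is
false without it.

The original proof of Theorem \ref{free} first reduces to transitive actions.
It then shows, for every system of finite partial maps on $X$, that the
extensions with a suitable trajectory form an open set of full measure, and it
concludes by adding a generator to the free group. We need none of these
auxiliary statements. We take the one set of tuples for which $w$ fixes $x$,
suppose that it is not null, and use the pigeonhole principle to find in it a
tuple whose trajectory never returns.

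Two ingredients of this argument are borrowed. The integration in Lemma
\ref{pigeon} is essentially that of Ab\'{e}rt's lemma on cosets, and we give it
in full. Conditioning on the beginning of a trajectory is the method of his
estimate for finite permutation groups. It is also used in \cite{abgla} and is
standard for random permutations (see \cite{eber,ghssv}). The proofs below rely
only on basic properties of Haar measure and on Fubini's theorem.

\section{Proofs}

Fix a point $x\in X$ and a reduced word $w=v_{1}\cdots v_{n}$, $n\geq 1$, in
the free generators $f_{1},\ldots,f_{k}$ and their inverses. The
\emph{trajectory} of a tuple $g=(g_{1},\ldots,g_{k})\in G^{k}$ is the sequence
\begin{equation*}
x_{0}=x,\qquad x_{i}=x_{i-1}^{v_{i}(g)}\quad(1\leq i\leq n).
\end{equation*}
Draw step $i$ as an \emph{$m$-arrow}, from $x_{i-1}$ to $x_{i}$ if
$v_{i}=f_{m}$, and from $x_{i}$ to $x_{i-1}$ if $v_{i}=f_{m}^{-1}$. The
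trajectory of a tuple $h$ begins with $x_{0},\ldots,x_{j}$ exactly when each
$h_{m}$ sends the tail of every $m$-arrow of the first $j$ steps to its head.
We use one observation about these arrows.

\begin{quote}
$(\ast)$ \emph{If $x_{0},\ldots,x_{j}$ are distinct and $v_{j+1}=f_{m}$, then
no $m$-arrow of the first $j$ steps has tail $x_{j}$.}
\end{quote}

\noindent Indeed, of these steps only step $j$ touches $x_{j}$, and
$v_{j}\neq f_{m}^{-1}$ because $w$ is reduced.

Replacing each letter of $w$ by its inverse, and each tuple $g$ by $g^{-1}$,
leaves trajectories unchanged. So when we extend a trajectory by one step, we
may assume that the next letter is a generator $f_{m}$.

\bigskip

\textbf{Proof of Theorem \ref{nolaw}.} We show by induction on $j\leq n$ that
some $g$ makes $x_{0},\ldots,x_{j}$ distinct; for $j=n$ this gives
$w(g)\neq 1$. The case $j=0$ is trivial. Given such a $g$ for some $j<n$, let
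$v_{j+1}=f_{m}$, $P=\{x_{0},\ldots,x_{j}\}$ and $y=x_{j}^{g_{m}}$. If
$y\notin P$, we are done. Otherwise take $c\in G$ that fixes every point of
$P\setminus\{y\}$ and moves $y$. Since $c$ is injective, $y^{c}\notin P$. By
$(\ast)$, no $m$-arrow of the first $j$ steps has head $y$, so $c$ fixes all
their heads. Hence replacing $g_{m}$ by $g_{m}c$ preserves
$x_{0},\ldots,x_{j}$ and makes $x_{j+1}$ the new point $y^{c}$. $\Box$

\bigskip

\textbf{Proof of Theorem \ref{compact}.} We reduce to Theorem \ref{free} as
Ab\'{e}rt does. Let $Y$ be finite and $y\notin Y$. The $G_{Y}$-orbit $O$ of $y$
is infinite, since otherwise the stabilizer of the finite set
$Y\cup(O\setminus\{y\})$ would fix $y$. Thus $G_{Y\cup\{y\}}$ is a closed
subgroup of infinite index in the compact group $G_{Y}$, so it is null there.
In the transitive case $\lambda$ is finite. $\Box$

\bigskip

For Theorem \ref{free} we recall some standard facts. Null sets are the same
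for left and right Haar measure, and they are preserved by translations,
inversion and topological isomorphisms. A Borel set that is not null contains a
compact set of positive measure. We use Fubini's theorem in the following form
\cite[Section 7.4]{folland}: given $\sigma$-finite Radon measures on two
locally compact spaces, the two iterated integrals of the indicator function of
a closed subset of the product exist and are equal.

Let $C=Hg$ be a coset of a closed subgroup $H$. Say that a set $B$ is
\emph{null in} $C$ if $H\cap Bg^{-1}$ is null in $H$. By the facts above, this
does not depend on the choice of $g\in C$. It holds if and only if $B^{-1}$ is
null in $C^{-1}=(g^{-1}Hg)g^{-1}$, as one sees from the map
$h\mapsto g^{-1}h^{-1}g$. The following lemma is our pigeonhole principle.

\begin{lemma}
\label{pigeon}Let $K$ be a closed null subgroup of a locally compact group $H$.
Then every non-null Borel set $B\subseteq H$ is non-null in infinitely many
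right cosets of $K$.
\end{lemma}

\textbf{Proof.} Suppose that there are only finitely many such cosets. Their
union is null in $H$. After deleting them and shrinking $B$, we may assume that
$B$ is compact, has positive measure, and is null in every right coset of $K$.
Let $\mu$ and $\nu$ be left Haar measures on $H$ and $K$, and let $V$ be a
compact neighbourhood of $1$ in $K$. Fubini's theorem for the closed subset
$\{(t,h)\mid th\in B\}$ of the compact space $V\times V^{-1}B$ gives the
contradiction
\begin{equation*}
0<\nu(V)\mu(B)=\int_{V}\mu(t^{-1}B)\,d\nu(t)
=\int_{V^{-1}B}\nu(V\cap Bh^{-1})\,d\mu(h)=0.\quad\Box
\end{equation*}

\bigskip

\textbf{Proof of Theorem \ref{free}.} Since $F_{k}$ is countable, the first
assertion follows if the closed set $B=\{g\in G^{k}\mid w(g)\in G_{x}\}$ is
null. Suppose that it is not.

For a sequence $P=(x_{0},\ldots,x_{j})$, let $C(P)$ be the set of tuples whose
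trajectory begins with $P$. Membership in $C(P)$ prescribes each $g_{m}$ on the
set $Y_{m}$ of tails of the $m$-arrows of $P$. So $C(P)$, if nonempty, is a
right coset of the closed subgroup
\begin{equation*}
S=G_{Y_{1}}\times\cdots\times G_{Y_{k}}.
\end{equation*}

We claim that for every $j\leq n$ there is a sequence $P$ of $j+1$ distinct
points such that $C(P)$ is a coset in which $B$ is non-null. For $j=0$ we have
$C(x)=G^{k}$. Let $P$ be such a sequence for some $j<n$. As inversion preserves
nullity in cosets, we may again assume that $v_{j+1}=f_{m}$. The nonempty sets
$C(P,y)$, $y\in X$, partition $C(P)$ into right cosets of the subgroup $K$
obtained from $S$ by replacing its $m$-th factor with $G_{Y_{m}\cup\{x_{j}\}}$.
By $(\ast)$ we have $x_{j}\notin Y_{m}$, so $K$ is null in $S$. Lemma
\ref{pigeon}, applied to $S\cap Bg^{-1}$ with $g\in C(P)$, shows that $B$ is
non-null in $C(P,y)$ for infinitely many $y$. One of these $y$ is not in $P$,
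which proves the claim. For $j=n$ we obtain a tuple in $B$ with
$x_{n}\neq x_{0}$, contrary to the definition of $B$.

Now let $G$ be transitive and $\lambda$ be $\sigma$-finite. The set
$\{(g,y)\mid y^{w(g)}=y\}$ is closed in $G^{k}\times X$, and we have just shown
that its slice over each $y$ is null. By Fubini's theorem on $L\times X$, for
each compact $L\subseteq G^{k}$, the fixed points of $w(g)$ have
$\lambda$-measure zero for almost all $g$. Take the union over all $w\neq 1$.
For almost all $g$, the points with trivial stabilizer in
$\langle g_{1},\ldots,g_{k}\rangle$ then form a set of full measure, and this
set is invariant. $\Box$

\bigskip

We finish with the example promised after Theorem \ref{free}. Let $A$ be the
automorphism group of the rooted binary tree, acting on its boundary $\Omega$,
and let $I$ be an uncountable discrete group. The wreath product
$G=A^{I}\rtimes I$, with $A^{I}$ as a compact open subgroup, acts transitively
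on $X=\Omega\times I$. Its point stabilizers are closed subgroups of $A^{I}$,
and $A^{I}$ separates $X$. By the proof of Theorem \ref{compact}, the action of
$G$ is therefore strongly topological.

Let $N\subseteq A^{I}$ consist of the elements with at least one trivial
coordinate. Each of them fixes pointwise some open set $\Omega\times\{i\}$,
which has positive measure. If $D\subseteq A^{I}\setminus N$ is compact, then
all its projections are proper closed subsets of $A$, so they have normalized
measure less than $1$. As $I$ is uncountable, there is an $\varepsilon>0$ such
that infinitely many of them have measure at most $1-\varepsilon$. Thus $D$ has
measure zero. It follows that $N$ is not null, and almost freeness fails
already for $k=1$.

The same group shows why null sets have to be tested on compact sets when $G$
is not $\sigma$-compact. No pair in $\{1\}\times G$ generates a free group of
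rank $2$, yet this set has infinite measure for the outer regular Haar measure
on $G^{2}$.

\begin{thebibliography}{9}

\bibitem{abert} M. Ab\'{e}rt, Group laws and free subgroups in topological
groups, \emph{Bull. London Math. Soc.} 37 (2005), 525--534;
arXiv:math/0306364.

\bibitem{abgla} M. Ab\'{e}rt and Y. Glasner, Most actions on regular trees are
almost free, arXiv:0810.1731.

\bibitem{eber} S. Eberhard, The trivial lower bound for the girth of $S_{n}$,
arXiv:1706.09972.

\bibitem{folland} G. B. Folland, \emph{Real Analysis: Modern Techniques and
Their Applications}, 2nd ed., Wiley, 1999.

\bibitem{ghssv} A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev and
B. Vir\'{a}g, On the girth of random Cayley graphs, arXiv:0707.1833.

\bibitem{kimkob} S. Kim and T. Koberda, \emph{Structure and Regularity of Group
Actions on One-Manifolds}, Springer, 2021; arXiv:2106.15532.

\bibitem{marpin} P. Marimon and M. Pinsker, All mixed identities are singular
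in groups with no algebraicity, arXiv:2606.24741.

\bibitem{nekr} V. Nekrashevych, \emph{Groups and Topological Dynamics},
American Mathematical Society, 2022.

\end{thebibliography}

\end{document}
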